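# Extremal band-limited approximation of Gaussians by one differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Kelly and Madrid found the optimal majorant, and an asymptotically optimal minorant, of a Gaussian on $\mathbb R^d$ among functions whose Fourier transform is supported in a box. Their proof rests on a one-dimensional theorem of Carneiro, Littmann and Vaaler. We give a short elementary proof of the whole result, including the one-dimensional input. We divide the interpolation series by the Gaussian and differentiate in the Gaussian's parameter. All denominators cancel, and the sign can be read off.

## 1. The theorem

Write $\widehat F(\xi)=\int F(x)e^{-2\pi i x\cdot\xi}\,dx$ and $g_t(x)=e^{-\pi t x^2}$. For $t>0$ and real $v$, Poisson summation gives

$$
\sum_{k\in\mathbb Z+v}g_t(k)=t^{-1/2}\,\Theta(v;i/t),
\qquad
\Theta(v;i\tau)=1+2\sum_{n\ge1}e^{-\pi\tau n^2}\cos 2\pi nv. \tag{1}
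$$

In particular $\Theta(v;i\tau)>0$. For $v\in\{0,\frac12\}$, consider the interpolation series

$$
H_{t,v}(x)=\frac{\sin^2\pi(x-v)}{\pi^2}\sum_{k\in\mathbb Z+v}\left(\frac{g_t(k)}{(x-k)^2}+\frac{g_t'(k)}{x-k}\right), \tag{2}
$$

extended by continuity to $\mathbb Z+v$, where it equals $g_t$.

Fix $a,\lambda\in(0,\infty)^d$ and put

$$
G_\lambda(x)=\prod_j g_{\lambda_j}(x_j),\qquad Q(a)=\prod_j[-a_j,a_j],\qquad t_j=\lambda_j/a_j^2 .
$$

With $m_j=H_{t_j,0}(a_jx_j)$ and $l_j=H_{t_j,1/2}(a_jx_j)$, define

$$
M_{\lambda,a}=\prod_j m_j,\qquad
L_{\lambda,a}=M_{\lambda,a}-\sum_j (m_j-l_j)\prod_{i\ne j}m_i. \tag{3}
$$

These are exactly the functions of [GKM], where the form of $L_{\lambda,a}$ is credited to Selberg. Finally, put

$$
\theta_j^+=\Theta(0;i/t_j),\qquad \theta_j^-=\Theta(\tfrac12;i/t_j),\qquad
B_\pm=\prod_j\lambda_j^{-1/2}\theta_j^\pm,\qquad \gamma=\min_j \frac{a_j^2}{\lambda_j}.
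$$

Call $F:\mathbb R^d\to\mathbb R$ *admissible* if it is integrable and $\widehat F=0$ outside $Q(a)$.

**Theorem 1** ([GKM, Theorems 1 and 2], with a sharper estimate in (b)).

**(a)** Every admissible $F\ge G_\lambda$ satisfies $\int F\ge B_+$. The function $M_{\lambda,a}$ is an admissible majorant of $G_\lambda$ and attains equality.

**(b)** Every admissible $F\le G_\lambda$ satisfies $\int F\le B_-$. The function $L_{\lambda,a}$ is an admissible minorant of $G_\lambda$. If $\gamma\ge\pi^{-1}\log(6d)$, then

$$
\int L_{\lambda,a}\ge\bigl(1-16d^2e^{-2\pi\gamma}\bigr)B_-,
\qquad\text{and hence}\qquad
B_-\le\bigl(1+5de^{-\pi\gamma}\bigr)\int L_{\lambda,a}. \tag{4}
$$

## 2. Earlier proofs and what is new

The difficulty of Theorem 1 lies in the inequality

$$
H_{t,1/2}\le g_t\le H_{t,0}\quad\text{on }\mathbb R, \tag{5}
$$

which [GKM] quotes from [CLV]. I know of the following approaches to the one-dimensional problem.

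- Littmann [L] constructs the best one-sided approximations of the Gaussian from a general representation of entire interpolants.
- Carneiro, Littmann and Vaaler [CLV] write the divided difference of the Gaussian as a difference of two double integrals. They differentiate, integrate by parts, sum over the nodes and fold the result onto a period. This expresses the error as a double integral of a theta function, whose extrema determine the sign.
- Carneiro and Littmann [CL] give a proof that they describe as substantially simpler than that of [CLV]. It uses the Hirschman–Widder representation of reciprocals of Laguerre–Pólya functions as Laplace transforms, followed by growth estimates for the resulting interpolants.
- Cohn and de Courcy-Ireland [CdCI, §§5–6], building on Cohn and Kumar [CK], take limits of Hermite interpolation polynomials in $x^2$. They note that their technique reproves the theorems of [CLV]. The sign comes from the Hermite remainder formula. The work lies in proving convergence and controlling the type and decay of the limit.

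The last two are the simplest earlier proofs I know. They also handle unequally spaced nodes, which Theorem 1 does not need.

**The new contribution is the proof of (5) in Lemma 2.** It consists of one derivative and a sign check. It works directly on the series (2), so there is no interpolant to construct, estimate, or identify with (2) afterwards. The only special identities it uses are (1) and Euler's formula

$$
\sum_{k\in\mathbb Z+v}\frac1{(x-k)^2}=\frac{\pi^2}{\sin^2\pi(x-v)}. \tag{6}
$$

The error comes out as a truncated Laplace transform in $x^2$. Error terms of that shape already occur in [CL]; what is new is obtaining it term by term, with a density whose sign is elementary.

The remaining steps use standard devices: orthonormal sinc functions, periodization and telescoping. The proof of Theorem 1 needs no contour integrals, infinite products or theory of entire functions. The induction lemma and the triple-product estimates of [GKM] are each replaced by a few lines. This also gives an explicit threshold for $\gamma$, and improves the relative error from order $de^{-\pi\gamma}$ to order $d^2e^{-2\pi\gamma}$.

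Sections 3 and 4 are the complete proof. Section 5 deduces the Gaussian subordination theorems of [GKM].

## 3. One variable

**Lemma 2.** For $t>0$, $v\in\{0,\frac12\}$ and $x\in\mathbb R$,

$$
\frac{H_{t,v}(x)}{g_t(x)}=1+\frac{\sin^2\pi(x-v)}{\pi}\int_0^t e^{\pi s x^2}\phi_v(s)\,ds, \tag{7}
$$

where

$$
\phi_v(s)=\sum_{k\in\mathbb Z+v}(1-2\pi sk^2)\,e^{-\pi sk^2}
=4\pi s^{-3/2}\sum_{n\ge1}n^2e^{-\pi n^2/s}\cos2\pi nv. \tag{8}
$$

Moreover $\phi_{1/2}<0<\phi_0$ on $(0,\infty)$. Consequently (5) holds.

*Proof.* We may assume $x\notin\mathbb Z+v$. Take the $k$th summand of (2) with parameter $s$, and divide it by $g_s(x)$. The result is

$$
r_k(s)=\frac{1-2\pi sk(x-k)}{(x-k)^2}\;e^{\pi s(x^2-k^2)} .
$$

We have $r_k(0)=(x-k)^{-2}$. Since $x^2-k^2-2k(x-k)=(x-k)^2$, the denominator cancels in the derivative:

$$
r_k'(s)=\pi\,\bigl(1-2\pi sk^2-2\pi skx\bigr)\,e^{\pi s(x^2-k^2)} .
$$

Now sum $r_k(t)=r_k(0)+\int_0^t r_k'(s)\,ds$ over $k\in\mathbb Z+v$. Sum and integral may be exchanged, because $|r_k'(s)|\le C_{x,t}(1+sk^2)e^{-\pi sk^2}$ on $[0,t]$, and this bound has integral $O(k^{-2})$ for $k\neq0$. The terms containing $2\pi skx$ cancel under $k\mapsto-k$, and $\sum_k r_k(0)$ is given by (6). This proves (7).

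The two series in (8) agree: differentiate (1) twice in $v$ and use $g_s''(k)=-2\pi s(1-2\pi sk^2)g_s(k)$. The signs follow by inspection.

- If $v=0$, every term of the second series is positive.
- If $v=\frac12$ and $s\ge1$, every term of the first series is negative, since $2\pi sk^2\ge\pi/2>1$.
- If $v=\frac12$ and $s\le1$, the second series alternates and starts with a negative term. Each term is at most $4e^{-3\pi}<1$ times the previous one in absolute value, so the sum is negative. ∎

**Lemma 3.** The function $H_{t,v}$ is integrable, its Fourier transform vanishes outside $[-1,1]$, and $\int H_{t,v}=t^{-1/2}\Theta(v;i/t)$.

*Proof.* For $k\in\mathbb Z+v$ let

$$
S_k(x)=\frac{\sin\pi(x-k)}{\pi(x-k)}=\int_{-1/2}^{1/2}e^{2\pi i(x-k)\xi}\,d\xi .
$$

By Plancherel's theorem the $S_k$ are orthonormal. Hence each product $S_kS_{k'}$ has $L^1$ norm at most $1$. Its Fourier transform is a convolution of two functions supported in $[-\frac12,\frac12]$, so it vanishes outside $[-1,1]$.

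Since $g_t'$ is odd, $\sum_k g_t'(k)/(x-k)=\sum_k kg_t'(k)/(x^2-k^2)$. Therefore

$$
H_{t,v}=\sum_{k\in\mathbb Z+v}\Bigl(g_t(k)\,S_k^2+(-1)^{2v}\,k\,g_t'(k)\,S_kS_{-k}\Bigr).
$$

This series converges absolutely in $L^1$, which gives the first two claims. By orthonormality its integral is $\sum_k g_t(k)$, and (1) gives the third. ∎

## 4. Proof of Theorem 1

The substitution $x_j\mapsto x_j/a_j$ replaces $\lambda_j$ by $t_j$, preserves $\gamma$, and multiplies all integrals and $B_\pm$ by $a_1\cdots a_d$. So assume $a=(1,\dots,1)$, and write $G,M,L$ for $G_\lambda,M_{\lambda,a},L_{\lambda,a}$.

**The two bounds.** Let $F$ be admissible. Since $\widehat F$ is continuous, it vanishes at every nonzero point of $\mathbb Z^d$. The periodization $\sum_{n\in\mathbb Z^d}F(y+n)$ has Fourier coefficients $\widehat F(n)$, so it equals $\int F$ almost everywhere. If $F\ge G$, then by (1)

$$
\int F\ \ge\ \sum_{n\in\mathbb Z^d}G(y+n)=\prod_j\lambda_j^{-1/2}\,\Theta(y_j;i/\lambda_j)
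$$

for almost every $y$, and hence for every $y$ by continuity. Taking $y=0$ gives $\int F\ge B_+$. If $F\le G$, the inequality is reversed, and $y=(\frac12,\dots,\frac12)$ gives $\int F\le B_-$.

**The two functions.** By (3) and Lemma 3, $M$ and $L$ are admissible, and

$$
\int M=B_+,\qquad \int L=(1-\sigma)B_+,
\qquad\text{where}\quad \sigma=\sum_j\varepsilon_j,\quad \varepsilon_j=1-\frac{\theta_j^-}{\theta_j^+}. \tag{9}
$$

Put $f_j=g_{\lambda_j}(x_j)>0$. Lemma 2 gives $l_j\le f_j\le m_j$. Thus $M\ge G$, which completes (a). Telescoping gives

$$
M-G=\sum_j(m_j-f_j)\prod_{i<j}f_i\prod_{i>j}m_i
\ \le\ \sum_j(m_j-l_j)\prod_{i\ne j}m_i=M-L,
$$

so $L\le G$.

**The estimate (4).** Put $\beta=de^{-\pi\gamma}$, so the hypothesis says $\beta\le\frac16$. With $q=e^{-\pi/\lambda_j}\le e^{-\pi\gamma}$, termwise comparison gives

$$
0<\varepsilon_j=4q\cdot\frac{1+q^8+q^{24}+\cdots}{1+2q+2q^4+\cdots}\le4q .
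$$

Hence $\sigma\le4\beta<1$. Also $B_-=B_+\prod_j(1-\varepsilon_j)\le B_+e^{-\sigma}\le B_+/(1+\sigma)$. By (9),

$$
\int L\ \ge\ (1-\sigma^2)B_-\ \ge\ (1-16\beta^2)B_- .
$$

Finally, $(1+5\beta)(1-16\beta^2)=1+\beta(5-16\beta-80\beta^2)\ge1$ for $0\le\beta\le\frac16$. This proves (4), and with it Theorem 1. ∎

## 5. Supplement: Gaussian subordination

For completeness we deduce the two subordination theorems of [GKM, §4]. The method of integrating the error over $\lambda$ is that of [CLV] and [GKM]. Only the details are shortened here.

Call a continuous function *band-limited* if it is a tempered distribution whose Fourier transform is supported in $Q(a)$. We use the Paley–Wiener–Schwartz theorem [S, Chapter VII]: a tempered distribution has Fourier transform supported in $Q(a)$ if and only if it is given by an entire function of exponential type with respect to $Q(a)$, that is, of type at most $2\pi a_j$ in $z_j$.

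Let $\mathcal G:\mathbb R^d\to\mathbb R$ be continuous and a tempered distribution. Let $\nu$ be a nonnegative Borel measure on $(0,\infty)^d$. Assume that, for every Schwartz function $\varphi$ supported outside $Q(a)$,

$$
\widehat{\mathcal G}(\varphi)=\iint\widehat G_\lambda(\xi)\,\varphi(\xi)\,d\xi\,d\nu(\lambda), \tag{10}
$$

with absolute convergence. Put $I(\lambda)=\int G_\lambda=\prod_j\lambda_j^{-1/2}$ and

$$
\Delta_+=\int(B_+-I)\,d\nu,\qquad \Delta_-(a)=\int\Bigl(I-\int_{\mathbb R^d}L_{\lambda,a}\Bigr)d\nu .
$$

**Corollary 4.**

**(a)** Suppose $\Delta_+<\infty$. The minimum of $\int(\mathcal F-\mathcal G)$ over band-limited $\mathcal F\ge\mathcal G$ exists and equals $\Delta_+$. Every minimizer agrees with $\mathcal G$ on the lattice $\prod_j a_j^{-1}\mathbb Z$.

**(b)** Suppose $\Delta_-(a)<\infty$. Every band-limited $\mathcal F\le\mathcal G$ satisfies $\int(\mathcal G-\mathcal F)\ge\int(I-B_-)\,d\nu$, and some such $\mathcal F$ has $\int(\mathcal G-\mathcal F)=\Delta_-(a)$. Moreover $\Delta_-(a)$ decreases to $0$ as all the $a_j$ increase to $\infty$.

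*Proof.* **The limit.** By (8), $\frac{d}{d\tau}\Theta(v;i\tau)=-\frac12\tau^{-3/2}\phi_v(1/\tau)$. So, as $\tau\to\infty$, $\Theta(0;i\tau)$ decreases to $1$ and $\Theta(\frac12;i\tau)$ increases to $1$. By (9), for each $k$,

$$
\frac1I\int L_{\lambda,a}=\Bigl(\theta_k^--\theta_k^+\sum_{j\ne k}\varepsilon_j\Bigr)\prod_{j\ne k}\theta_j^+ .
$$

This increases with $a_k$, and tends to $1$ as all $a_j\to\infty$. Dominated convergence gives the last claim of (b). From now on, rescale so that $a=(1,\dots,1)$.

**Existence.** Let $D=\int(M_{\lambda,a}-G_\lambda)\,d\nu\ge0$ in case (a), and $D=\int(L_{\lambda,a}-G_\lambda)\,d\nu\le0$ in case (b). By Tonelli's theorem, $\|D\|_1$ equals $\Delta_+$ or $\Delta_-(a)$ respectively. By Fubini's theorem, $\widehat D(\xi)=-\int\widehat G_\lambda(\xi)\,d\nu$ for $\xi\notin(-1,1)^d$.

By (10), the Fourier transform of $\mathcal G+D$ is supported in $Q(a)$. So $\mathcal G+D$ agrees almost everywhere with a band-limited function. This function has the stated error, and by continuity it lies on the required side of $\mathcal G$ everywhere.

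**Lower bounds.** Let $\mathcal F$ be a competitor and put $E=\mathcal F-\mathcal G$. We may assume $E\in L^1$. Then $E-D$ is integrable with Fourier transform supported in $Q(a)$, so

$$
\widehat E(n)=-\int\widehat G_\lambda(n)\,d\nu\qquad(n\in\mathbb Z^d\setminus\{0\}). \tag{11}
$$

In case (a), these numbers are nonpositive and sum to $-\Delta_+$. Thus the periodization of $E\ge0$ agrees almost everywhere with the continuous function $P(y)=\sum_n\widehat E(n)e^{2\pi in\cdot y}$. By continuity $E\le P$ everywhere. For $k\in\mathbb Z^d$ we get

$$
0\le E(k)\le P(k)=\int E-\Delta_+ ,
$$

which proves both optimality and interpolation.

In case (b), integrate $E\le0$ against the positive function $\prod_j\Theta(x_j+\frac12;i\delta)$, where $\delta>0$. Expanding this function in its Fourier series and using (11) gives

$$
0\ \ge\ \int E+\int I(\lambda)\Bigl(1-\prod_j\Theta\bigl(\tfrac12;i(\delta+1/\lambda_j)\bigr)\Bigr)d\nu .
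$$

The exchange of sum and integral is justified by $\int\widehat G_\lambda(n)\,d\nu\le\|E\|_1$ for $n\ne0$. The last integrand is nonnegative and tends to $I-B_-$ as $\delta\to0$. Fatou's lemma finishes the proof. ∎
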